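# Exact criteria for the Segal condition on the Rezk classification diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low and Mazel-Gee proved that a homotopical three-arrow calculus makes the classification diagram of a relative category a Segal space. We weaken their hypothesis, show that it can be checked in stages, and remove the two-out-of-three assumption from the completeness criterion. We then give two necessary and sufficient conditions for the classification diagram to be a complete Segal space. The first says that every example is generated by our calculus of fractions. The second says that the localization is stable under base change and that an obstruction on fundamental groups vanishes. Finite posets show that this obstruction cannot be omitted.

## 1. Introduction

A *relative category* $(C,W)$ is a small ∞-category $C$ with a subcategory $W$ containing all equivalences. This includes ordinary relative categories (see also Remark 4.3). Write $\gamma\colon C\to D=C[W^{-1}]$ for the ∞-categorical localization. For a functor $p$, let $W_p$ be the subcategory of maps that $p$ inverts. The *saturation* of $W$ is $\overline W=W_\gamma$, and $W$ is *saturated* if $W=\overline W$. Classifying spaces are denoted $|-|$.

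Let $Z(z)$ be the ∞-category of zigzags of type $z$ in $C$ and natural weak equivalences between them. An entry $k\ge0$ of $z$ stands for $k$ rightward arrows, and an entry $-1$ for a leftward arrow in $W$. We write $Z(z)_y$ when the right end is fixed at $y$, and $Z(z)_{x,y}$ when both ends are fixed. The *classification diagram* is the simplicial space
$$N(C,W)_n=|Z(n)|.$$
Its *Segal maps* are the maps $N_n\to N_1\times_{N_0}\dots\times_{N_0}N_1$. All constructions are homotopy invariant, so we suppress Reedy fibrant replacement.

### Previous results

Extending results of Rezk [R], Bergner [B] and Barwick–Kan [BK], Low and Mazel-Gee proved the following for ordinary categories. Mazel-Gee [M1, Theorem 5.1] extended it to ∞-categories.

**Theorem** ([LM]). *Suppose that inserting an identity gives weak homotopy equivalences*
$$Z(-1;k;l;-1)_{x,y}\to Z(-1;k;-1;l;-1)_{x,y}\tag{1}$$
*for all $k,l,x,y$. Then $N(C,W)$ is Segal. If $W$ also has the two-out-of-three property, then $N(C,W)$ is complete if and only if $W$ is saturated.*

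Condition (1) is the *homotopical three-arrow calculus*, a form of the two-sided homotopy calculus of fractions of Dwyer and Kan [DK]. Their left calculus requires weak homotopy equivalences
$$Z(k;l;-1)_{x,y}\to Z(k;-1;l;-1)_{x,y},\tag{2}$$
and their right calculus is dual.

Meier [Me] treated fibration categories. Arakawa and Cnossen [AC2] recently described the Segalification of $N(C,W)$ by zigzags, developed all three calculi for ∞-categories, and shortened Mazel-Gee's proofs. Their completeness criterion also assumes two-out-of-three. These calculi are only sufficient conditions. Low and Mazel-Gee end their paper by noting that they know no necessary conditions beyond an observation about the homotopy category.

A related line of work concerns base change. A functor $p\colon E\to B$ is a *universal localization* if every base change of it is a localization. For $\sigma\colon[n]\to B$, put
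$$\Gamma_p(\sigma)=|\mathrm{Fun}_{/B}([n],E)|.$$
Hinich's Key Lemma [H1, H2] says that $p$ is a universal localization if every $\Gamma_p(\sigma)$ is contractible. The note [H2] also discusses a version of the converse. Arakawa [A2, Theorem C.1] proves universality for ∞-categories with weak equivalences and fibrations.

### New results

**Definition.** $(C,W)$ has a *one-ended calculus* if, for all $l\ge1$ and all $y$, inserting an identity gives a weak homotopy equivalence
$$i_l\colon Z(1;l;-1)_y\to Z(1;-1;l;-1)_y.$$
A *fraction localization* is a localization $p\colon E\to B$ such that $(E,W_p)$ or its opposite has a one-ended calculus.

**Theorem A.** *If $(C,W)$ or its opposite has a one-ended calculus, then $N(C,W)$ is Segal.*

Each of the three Dwyer–Kan calculi implies this hypothesis (Proposition 3.1). Unlike them, it puts no bound on the lengths of the zigzags needed to represent morphisms of $D$ (Example 7.1).

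**Theorem B** (localization in stages). *Suppose that $N(C,W)$ is Segal. For every subcategory $U\subseteq D$ containing the equivalences, the map*
$$N(C,\gamma^{-1}U)\to N(D,U)$$
*is a levelwise equivalence. Consequently, with no further assumption on $W$:*

1. *$N(C,\overline W)$ is a complete Segal space;*
2. *$N(C,W)$ is complete if and only if $|W|\to|\overline W|$ is an equivalence.*

Thus a calculus of fractions is only needed one stage at a time, and its handedness may change between stages. Theorems A and B contain the theorem of [LM]. Together they also admit a converse.

**Theorem C** (exact criteria). *Suppose that $W$ has the two-out-of-three property. The following are equivalent.*

- **(a)** *$N(C,W)$ is a complete Segal space.*
- **(b)** *$W$ is saturated, and there are fraction localizations $q\colon C'\to C$, $p\colon C'\to D'$ and $r\colon D'\to D$ with $\gamma q\simeq rp$.*
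- **(c)** *$W$ is saturated, $\gamma$ is a universal localization, and every Segal map of $N(C,W)$ is injective on $\pi_1$ at all base points.*

Theorem 6.3 gives a version of (a)⇔(c) that characterizes the Segal condition for arbitrary $W$. Both rest on the following exact form of the Key Lemma. A space is *acyclic* if it has the integral homology of a point.

**Theorem D.** *A functor $p\colon E\to B$ is a universal localization if and only if, for every $\sigma\colon[n]\to B$, the space $\Gamma_p(\sigma)$ is contractible when $n\le1$ and acyclic when $n\ge2$.*

Theorems B and D also give a necessary condition valid for all relative categories: if $N(C,W)$ is Segal, then $\gamma$ is a universal localization. Example 7.3 shows that the converse fails, as does the literal converse of the Key Lemma.

To my knowledge Theorems A–D are new, except for the implication (a)⇒(c), which follows from [LM], [M2] and [H2].

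## 2. Tools

Let $\mathcal S$ and $s\mathcal S$ denote the ∞-categories of spaces and simplicial spaces. We identify an ∞-category $B$ with the complete Segal space $B_n=\mathrm{Map}([n],B)$, so that $|B|=\operatorname{colim}_nB_n$. Let $L\colon s\mathcal S\to\mathrm{Cat}_\infty$ be the left adjoint of this embedding. An *$L$-equivalence* is a map inverted by $L$. Such a map induces an equivalence on realizations. Colimits in $\mathcal S$ and $s\mathcal S$ are stable under pullback.

We use three known results.

**(F1)** ([M2, Theorem 3.8]; see also [AC1].) The natural map $N(C,W)\to D$ is an $L$-equivalence. Hence $p\colon E\to B$ is a localization if and only if $N(E,W_p)\to B$ is an $L$-equivalence.

**(F2)** ([R, Theorem 7.7].) A map of Segal spaces is an $L$-equivalence if and only if it is fully faithful and essentially surjective. For example, let $G$ be an ∞-category and let $S\to G_0$ be a map of spaces that is surjective on $\pi_0$. Then
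$$G\langle S\rangle_m=G_m\times_{G_0^{m+1}}S^{m+1}$$
defines a Segal space, and $G\langle S\rangle\to G$ is an $L$-equivalence.

**(F3)** (Quillen's Theorem B; in this form it follows from [HTT, §3.3.4 and §6.1.3].) For a cartesian or cocartesian fibration $E\to B$, the space $|E|$ is the colimit of the spaces $|E_b|$. So a morphism of such fibrations that is a fibrewise weak homotopy equivalence is a weak homotopy equivalence. If all transport functors are weak homotopy equivalences, then
$$|A\times_BE|\simeq|A|\times_{|B|}|E|$$
for every $A\to B$. In particular, if $B$ is a space, the fibres of $|E|\to B$ are the $|E_b|$.

For the relative category $(E,W_p)$ we have $Z(n)=\mathrm{Fun}([n],E)\times_{\mathrm{Fun}([n],B)}B_n$. By (F3),
$$\Gamma_p(\sigma)\text{ is the fibre of }N(E,W_p)_n\to B_n\text{ over }\sigma.\tag{3}$$

**Lemma 2.1.** *Put $N=N(C,W)$ and $Y=D\langle|W|\rangle$. Then $N$ is Segal if and only if the natural map $N\to Y$ is an equivalence. In that case, $N$ is complete if and only if $|W|\to D_0$ is an equivalence.*

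*Proof.* The simplicial space $Y$ is Segal, which gives one direction. If $N$ is Segal, then $N\to D$ is fully faithful by (F1) and (F2). So $N\to Y$ is an equivalence in degrees $0$ and $1$, and hence in all degrees. By (F1), $N\simeq Y$ is then complete exactly when $Y\to D$ is an equivalence. This holds exactly when $|W|\to D_0$ is one. ∎

## 3. The one-ended calculus

Let $s,t\colon Z(z)\to W$ be evaluation at the left and right ends. We use three elementary facts.

- $Z(z;z')=Z(z)\times_WZ(z')$.
- Evaluation at an end is a cartesian fibration if that end is the source of the adjacent arrow, and a cocartesian fibration if it is the target. Transport is composition with that arrow and leaves the other objects unchanged.
- Inserting an identity at a free end, as in $Z(z)\to Z(z;-1)$ or $Z(z)_y\to Z(-1;z)_y$, is a weak homotopy equivalence. Deleting the new arrow is a retraction, and the other composite is joined to the identity by a natural transformation.

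**Proof of Theorem A.** Passing to opposites reverses the simplicial direction of $N(C,W)$. So we may assume that $(C,W)$ has a one-ended calculus.

*Step 1.* The insertion $Z(1;l;-1)\to Z(1;-1;l;-1)$ is a morphism of cartesian fibrations over $W$, via $t$. On fibres it is $i_l$, so it is a weak homotopy equivalence. Deleting the last arrow shows that
$$Z(1;l)\to Z(1;-1;l)$$
is a weak homotopy equivalence for every $l\ge1$.

*Step 2.* We show that each $w\colon y'\to y$ in $W$ induces an equivalence
$$w^*\colon|Z(1;-1)_y|\to|Z(1;-1)_{y'}|.$$
Define $\rho_y\colon|Z(1;-1;1;-1)_y|\to|Z(1;-1)_y|$ as the inverse of $|i_1|$ followed by composition of the two rightward arrows. Insertion and composition both commute with $w^*$, so $w^*\rho_y\simeq\rho_{y'}w^*$.

Define two functors into $Z(1;-1;1;-1)_y$ by
$$j_y(a\to b\xleftarrow{u}y)=(a\to b\xleftarrow{u}y=y=y),$$
$$h(a\to b\xleftarrow{v}y')=(a\to b\xleftarrow{v}y'\xrightarrow{w}y=y).$$
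The components $(1,1,u,u,1)$ give a natural map from $j_y(a\to b\xleftarrow{u}y)$ to
$$(a\to b=b=b\xleftarrow{u}y)=i_1(a\to b=b\xleftarrow{u}y).$$
Hence $\rho_yj_y\simeq\mathrm{id}$. There are also natural transformations $hw^*\to j_y$ and $j_{y'}\to w^*h$, with components $(1,1,w,1,1)$ and $(1,1,1,w,1)$ respectively. Therefore
$$(\rho_yh)w^*\simeq\rho_yj_y\simeq\mathrm{id},\qquad w^*(\rho_yh)\simeq\rho_{y'}w^*h\simeq\rho_{y'}j_{y'}\simeq\mathrm{id}.$$

*Step 3.* By Step 2, (F3) applies to $t\colon Z(1;-1)\to W$ and gives
$$|Z(1;-1;l)|\simeq|Z(1;-1)|\times_{|W|}|Z(l)|.$$
Insertion maps the square $Z(1;l)=Z(1)\times_WZ(l)$ to the square $Z(1;-1;l)=Z(1;-1)\times_WZ(l)$. By Step 1 it is a weak homotopy equivalence at every corner. Thus $N_{1+l}\simeq N_1\times_{N_0}N_l$ for all $l\ge1$, which is the Segal condition. ∎

**Proposition 3.1.** *Each of the following implies that $(C,W)$ has a one-ended calculus:*

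1. *condition (1) for $k=1$;*
2. *condition (2) for $k=1$;*
3. *the functor $y\mapsto|Z(1)_y|$ inverts all maps of $W$.*

*Proof.* In case 1, the functor $Z(-1;1;l;-1)_y\to Z(-1;1;-1;l;-1)_y$ is a fibrewise weak homotopy equivalence of cocartesian fibrations over $W$, via $s$. Apply (F3) and delete the first arrow.

In case 2, $i_l$ itself is a fibrewise weak homotopy equivalence of cartesian fibrations over $W$, via $s$.

In case 3, (F3) applies to $t\colon Z(1)\to W$. It identifies $|i_l|$ with the map
$$|Z(1)|\times_{|W|}|Z(l;-1)_y|\to|Z(1)|\times_{|W|}|Z(-1;l;-1)_y|,$$
which is an equivalence. ∎

## 4. Localization in stages

The classification diagram is defined using the grids $[n]\times[m]$, whereas the Segal condition concerns linear diagrams. The key step is to replace grids by linear orders.

Fix $n$. Let $e[m]=[m]\star\dots\star[m]$, with $n+1$ factors. Its elements are the pairs $(i,a)\in[n]\times[m]$, ordered lexicographically. The identity on elements is a monotone map $[n]\times[m]\to e[m]$ over $[n]$, natural in $[m]$. Let $\mathrm{Pos}_{/[n]}$ be the category of finite posets over $[n]$.

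**Lemma 4.1.** *For every functor $F\colon(\mathrm{Pos}_{/[n]})^{\mathrm{op}}\to\mathcal S$, the map*
$$\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}F(e[m])\to\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}F([n]\times[m])$$
*is an equivalence.*

*Proof.* Let $\iota_i\colon[m]\to e[m]$ be the inclusion of the $i$th factor. For any simplicial space $T$,
$$\iota_i^*\colon|T\circ e|\to|T|\quad\text{is an equivalence.}\tag{4}$$
Indeed, both sides preserve colimits in $T$, so it suffices to take $T=\Delta^r$. Then $T\circ e$ is the edgewise subdivision of $\Delta^r$, whose realization is homeomorphic to a simplex [BHM, Lemma 1.1].

Since $\mathrm{Pos}_{/[n]}$ is an ordinary category, we may represent $F$ by a strict functor to simplicial sets. Put $P_m=F([n]\times[m])$ and $Q_m=F(e[m])$, and let $u\colon Q\to P$ be the map in question. The monotone maps
$$e[m]\to[n]\times e[m],\qquad(i,a)\mapsto(i,(i,a)),$$
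induce a map $v\colon P\circ e\to Q$. Consider
$$Q\circ e\xrightarrow{ue}P\circ e\xrightarrow{v}Q\xrightarrow{u}P.$$
By two-out-of-six, it suffices to show that $u\circ v$ and $v\circ ue$ induce equivalences on realizations.

For a monotone map $\tau\colon[m]\to[1]$, define $h_\tau\colon[n]\times[m]\to[n]\times e[m]$ by
$$h_\tau(i,a)=\begin{cases}(i,(i,a))&\text{if }\tau(a)=0,\\(i,(n,a))&\text{if }\tau(a)=1.\end{cases}$$
These maps are monotone, lie over $[n]$, and are natural in $([m],\tau)$. They give a simplicial homotopy between $u\circ v$ and $\iota_n^*$. So $|u\circ v|$ is an equivalence by (4).

Next, $Q$ is the diagonal of the multisimplicial space
$$R_{m_0,\dots,m_n}=F([m_0]\star\dots\star[m_n]).$$
The map $v\circ ue$ is the diagonal of the map $R\circ(e\times\dots\times e)\to R$ that applies $\iota_i^*$ in the $i$th variable. Applying (4) one variable at a time shows that this map is an equivalence on total realizations. These agree with the realizations of the diagonals. ∎

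**Proof of Theorem B.** Fix $n$ and $U$. For $X\in s\mathcal S_{/D}$ and $P\in\mathrm{Pos}_{/[n]}$, let $F_X(P)\subseteq\mathrm{Map}(P,X)$ consist of the maps whose composite to $D$ sends every arrow in a fibre of $P\to[n]$ into $U$. This is a union of components. Put
$$\Phi(X)=\operatorname*{colim}_mF_X([n]\times[m]).$$
If $X$ is an ∞-category with structure functor $g\colon X\to D$, then $\Phi(X)=N(X,g^{-1}U)_n$. So we must show that $\Phi(C)\to\Phi(D)$ is an equivalence. This map factors through $\Phi(N)$, where $N=N(C,W)$.

*Step 1: $\Phi$ preserves colimits.* We have $e[m]\cong[r]$ with $r=(n+1)(m+1)-1$. Hence
$$F_X(e[m])=X_r\times_{D_r}F_D(e[m]),$$
and this preserves colimits in $X$. By Lemma 4.1, $\Phi$ is the colimit over $m$ of these functors.

*Step 2: $\Phi(C)\to\Phi(N)$ is an equivalence.* We use the resolution from [AC1]. Let $C^{(k)}\subseteq\mathrm{Fun}([k],C)$ be the full subcategory on the strings of weak equivalences. Then $\mathrm{Map}([n'],C^{(k)})=\mathrm{Map}([k],Z(n'))$ for all $n'$, so
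$$N\simeq\operatorname*{colim}_{[k]\in\Delta^{\mathrm{op}}}C^{(k)}$$
in $s\mathcal S$. Regard this diagram as lying over $D$ through $N\to D$. The structure functor of $C^{(k)}$ is then $\gamma\circ\mathrm{ev}_0$.

The degeneracy $c\colon C\to C^{(k)}$ satisfies $\mathrm{ev}_0\circ c=\mathrm{id}$. There is a natural transformation $c\circ\mathrm{ev}_0\to\mathrm{id}$ whose components become equivalences in $D$. It induces a homotopy on $\Phi(C^{(k)})$, so $\Phi(c)$ is an equivalence. Thus the simplicial space $\Phi(C^{(\bullet)})$ is constant with value $\Phi(C)$, and Step 1 gives the claim.

*Step 3: $\Phi(N)\to\Phi(D)$ is an equivalence.* Since $N$ is Segal, Lemma 2.1 gives $N\simeq Y=D\langle|W|\rangle$. Let $G$ be the ∞-category $Z(n)$ formed for $(D,U)$, so that $G_m=F_D([n]\times[m])$ and $G_0=D_n$. A map into $Y$ is a map into $D$ together with a lift of its vertices to $|W|$. Therefore
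$$F_Y([n]\times[m])=G_m\times_{D_n^{m+1}}Y_n^{m+1}=G\langle Y_n\rangle_m.$$
The map $Y_n\to D_n$ is surjective on $\pi_0$ because $\gamma$ is essentially surjective. By (F2), $|G\langle Y_n\rangle|\simeq|G|$, as required.

This proves the main assertion. Taking $U=D^\simeq$ gives $N(C,\overline W)\simeq D$, which is statement 1. In particular $|\overline W|\simeq D_0$, so statement 2 follows from Lemma 2.1. ∎

Call $p\colon E\to B$ a *Segal localization* if $N(E,W_p)\to B$ is a levelwise equivalence. By (3), this means that all $\Gamma_p(\sigma)$ are contractible. By (F1) and Theorem B, it also means that $p$ is a localization and $N(E,W_p)$ is Segal. In particular, fraction localizations are Segal localizations, by Theorem A.

**Corollary 4.2.** *Let $q\colon E'\to E$ be a Segal localization and let $p\colon E\to B$ be any functor. Then $p$ is a Segal localization if and only if $pq$ is.*

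*Proof.* Theorem B, applied to $(E',W_q)$ with $U=W_p$, gives $N(E',W_{pq})\simeq N(E,W_p)$ over $B$. ∎

**Remark 4.3.** In [LM], the weak equivalences of an ordinary relative category need not contain all isomorphisms. The proofs of Theorems A and B apply to that case too. One regards $C$ and $C^{(k)}$ as simplicial spaces through their discrete nerves, and uses the version of (F1) for marked simplicial sets [A1].

## 5. Every Segal localization is generated by fractions

The lifting hypotheses in the next lemma are forms of Grothendieck's smoothness and properness conditions. Compare [AS, Proposition 5.0.6] for a related localization criterion.

**Lemma 5.1.** *Let $p\colon E\to B$ have weakly contractible fibres. Suppose that all the functors $E_{/y}\to B_{/py}$ have weakly contractible fibres, or that all the functors $E_{x/}\to B_{px/}$ do. Then $p$ is a fraction localization.*

*Proof.* By duality, assume the first alternative. For $(E,W_p)$ we have
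$$Z(1)_y=E_{/y}\times_{B_{/py}}(B_{/py})^\simeq.$$
By (F3), $|Z(1)_y|\simeq(B_{/py})^\simeq$, naturally in $y$. So Proposition 3.1(3) gives a one-ended calculus, and $N=N(E,W_p)$ is Segal.

The map $N_0\to B_0$ is an equivalence by (3). By (F3), the fibre of $t\colon N_1\to N_0$ over $y$ is $|Z(1)_y|\simeq(B_{/py})^\simeq$. Hence $N_1\to B_1$ is also an equivalence. Thus $N\simeq B$, and $p$ is a localization by (F1). ∎

The lemma applies to cartesian and cocartesian fibrations with weakly contractible fibres. It also applies to functors with a fully faithful left or right adjoint. In each case, the fibres of the relevant slice functors have an initial or a terminal object.

We now use a relative version of the category of simplices. Let $\mathcal T(C,W)\to\Delta$ be the cartesian fibration classified by $[n]\mapsto Z(n)$. Its objects are the strings $\sigma\colon[n]\to C$. A morphism from $\sigma$ to $\tau\colon[m]\to C$ is a map $\alpha\colon[n]\to[m]$ together with a natural weak equivalence $\sigma\to\tau\alpha$. There is a last-vertex functor
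$$\ell\colon\mathcal T(C,W)\to C,\qquad\sigma\mapsto\sigma(n),$$
natural in $(C,W)$.

For an explicit model, let $\Delta_*\to\Delta$ be the cocartesian fibration with fibre $[n]$ over $[n]$. A functor $K\to\mathcal T(C,C)$ is a functor $K\to\Delta$ together with a functor $K\times_\Delta\Delta_*\to C$ [HTT, §3.2.2]. Then $\mathcal T(C,W)$ is a subcategory of $\mathcal T(C,C)$, and $\ell$ is restriction along the section of last vertices.

**Lemma 5.2.** *For every $(C,W)$, the functor $\ell$ is a fraction localization.*

*Proof.* Write $\mathcal T=\mathcal T(C,W)$. Fix $c\in C$ and put $\mathcal T'=\mathcal T\times_CC_{/c}$. A lift of a string to $C_{/c}$ is the same as a lift of its last vertex. So $\mathcal T'\simeq\mathcal T(C_{/c},W')$, where $W'$ is the preimage of $W$. The fibre $\mathcal T_c$ of $\ell$ is the full subcategory of $\mathcal T'$ on the strings that end in a terminal object.

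Appending the terminal object $\mathrm{id}_c$ to a string defines a functor $a\colon\mathcal T'\to\mathcal T_c$. In the explicit model, one sends the new vertices to the cone point and applies a retraction $(C_{/c})^\triangleright\to C_{/c}$ taking the cone point to $\mathrm{id}_c$. The inclusions $[n]\to[n]\star[0]\leftarrow[0]$ give natural transformations of endofunctors of $\mathcal T'$,
$$\mathrm{id}\xrightarrow{\ \eta\ }a\longleftarrow\mathrm{const}_{(\mathrm{id}_c)}.$$
Restricting them to $\mathcal T_c$ shows that $\mathcal T_c$ is weakly contractible.

Now let $\sigma\in\mathcal T$ and $f\colon\ell\sigma\to c$. Together they define an object $x\in\mathcal T'$. The fibre of $\mathcal T_{\sigma/}\to C_{\ell\sigma/}$ over $f$ is $\mathcal T'_{x/}\times_{\mathcal T'}\mathcal T_c$. For an object $u\colon x\to\tau$ of this category, naturality of $\eta$ gives a natural zigzag
$$(x\xrightarrow{u}\tau)\xrightarrow{\ \eta_\tau\ }(x\to a\tau)\xleftarrow{\ a(u)\ }(x\xrightarrow{\eta_x}ax).$$
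This joins the identity to a constant functor, so the fibre is weakly contractible. Lemma 5.1 applies. ∎

**Proof of Theorem C, (a)⇔(b).** Assume (b). The functors $p,q,r$ are Segal localizations. By Corollary 4.2 so is $rp\simeq\gamma q$, and by the same corollary so is $\gamma$. Since $W=W_\gamma$, we get $N(C,W)\simeq D$.

Assume (a). Then $N(C,W)\simeq D$ by (F1). Saturation follows as in [LM]. If $\gamma f$ is invertible, then $f$ lies in the component of an identity in $|Z(1)|\simeq D_1$, so $f\in W$ by two-out-of-three.

Put $C'=\mathcal T(C,W)$ and $D'=\mathcal T(D,D^\simeq)$. Let $q$ and $r$ be the last-vertex functors, and let $p$ be induced by $\gamma$. Then $\gamma q\simeq rp$, and $q$ and $r$ are fraction localizations by Lemma 5.2.

Since $C'\to\Delta$ is a cartesian fibration and $D'\to\Delta$ is a right fibration, $p$ is a cartesian fibration. Its fibre over $\sigma\colon[n]\to D$ is $\mathrm{Fun}_{/D}([n],C)$, which is weakly contractible by (3). So $p$ is a fraction localization by Lemma 5.1. ∎

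Thus the Segal localizations form the smallest class of functors that contains the fraction localizations and has the composition and cancellation property of Corollary 4.2.

## 6. Base change

Fix $p\colon E\to B$ and put $X=N(E,W_p)$. Call a map of simplicial spaces $K\to B$ *good* if $X\times_BK\to K$ is an $L$-equivalence. Pullback and $L$ preserve colimits, so good maps are closed under colimits in $s\mathcal S_{/B}$.

Let $p'\colon E'\to B'$ be a base change of $p$. By (3), $N(E',W_{p'})\simeq X\times_BB'$. By (F1), $p'$ is therefore a localization exactly when $B'\to B$ is good. Every simplicial space is a colimit of simplices. So we recover the following known reduction [K, Tag 02M1]:
$$p\text{ is a universal localization}\iff\text{every }\sigma\colon\Delta^n\to B\text{ is good.}\tag{5}$$
A vertex $b$ is good exactly when $E_b\to[0]$ is a localization, that is, when $\Gamma_p(b)$ is contractible.

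**Proposition 6.1.** *Let $n\ge1$, and suppose that all proper faces of $\sigma\colon\Delta^n\to B$ are good. Put $A=\Gamma_p(\sigma)$. Then $\sigma$ is good if and only if the join $S^{n-2}*A$ is contractible, where $S^{-1}=\emptyset$.*

*Proof.* Put $X_\sigma=X\times_B\Delta^n$ and $\partial X_\sigma=X\times_B\partial\Delta^n$. The fibre of $X_\sigma$ over a simplex $\alpha\colon[m]\to[n]$ is $\Gamma_p(\sigma\alpha)$.

Suppose that $\alpha$ is surjective, and put $\delta(i)=\min\alpha^{-1}(i)$. Then $\alpha\delta=\mathrm{id}$, and $\delta\alpha\le\mathrm{id}$ is a natural transformation over $[n]$. Hence $\alpha^*\colon A\to\Gamma_p(\sigma\alpha)$ is an equivalence.

The inclusion $A\subseteq(X_\sigma)_n$ gives a map $A\times\Delta^n\to X_\sigma$ over $\Delta^n$. The induced map
$$\partial X_\sigma\sqcup_{A\times\partial\Delta^n}(A\times\Delta^n)\to X_\sigma$$
is an equivalence. Indeed, over a surjective $\alpha$ it is $\alpha^*$, and over any other $\alpha$ it is the identity of $\Gamma_p(\sigma\alpha)$.

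The boundary $\partial\Delta^n$ is the colimit of the proper faces, so $\partial X_\sigma\to\partial\Delta^n$ is an $L$-equivalence. Therefore
$$LX_\sigma\simeq L\bigl(\partial\Delta^n\sqcup_{A\times\partial\Delta^n}(A\times\Delta^n)\bigr),$$
where the attaching map is the projection. In other words, $LX_\sigma$ is the colimit of the constant $A$-indexed diagram with value $[n]$, formed in ∞-categories under $L\partial\Delta^n$.

We compute this colimit with simplicial categories. The ∞-category $L\partial\Delta^n$ is presented by $\mathfrak B=\mathfrak C[\partial\Delta^n]$, where $\mathfrak C$ is the rigidification functor [HTT, §1.1.5 and Theorem 2.2.5.1]. It has the same objects and mapping spaces as $\mathfrak C[\Delta^n]$, except that $\mathfrak B(0,n)$ is the boundary $\partial I\simeq S^{n-2}$ of the cube $I=(\Delta^1)^{n-1}$.

For a simplicial set $T$ under $\partial I$, let $\mathfrak B_T$ be obtained from $\mathfrak B$ by replacing $\mathfrak B(0,n)$ with $T$. A morphism $0\to n$ can be composed only with identities. So extensions of a simplicial functor $g\colon\mathfrak B\to\mathfrak A$ to $\mathfrak B_T$ correspond to maps $T\to\mathfrak A(g0,gn)$ under $\partial I$.

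Thus $T\mapsto\mathfrak B_T$ is a left adjoint between the undercategories. Its right adjoint takes fibrations and trivial fibrations of the Bergner model structure to Kan fibrations and trivial Kan fibrations. It is therefore left Quillen, and it visibly preserves all weak equivalences. It induces a colimit-preserving functor
$$\mathcal S_{S^{n-2}/}\to(\mathrm{Cat}_\infty)_{L\partial\Delta^n/}$$
that takes the point to $\mathfrak B_I\simeq[n]$.

It follows that $LX_\sigma\simeq\mathfrak B_T$, where $T$ is the homotopy pushout
$$T=S^{n-2}\sqcup_{A\times S^{n-2}}A=S^{n-2}*A.$$
The functor $\mathfrak B_T\to[n]$ is the identity on objects. It is an equivalence on all mapping spaces except possibly the one from $0$ to $n$. So it is an equivalence exactly when $T$ is contractible. ∎

**Proof of Theorem D.** For $n=1$, the join $S^{n-2}*A$ is $A$. For $n\ge2$, it is the $(n-1)$-fold unreduced suspension of $A$. If this suspension is contractible, then $A$ is acyclic. Conversely, the suspension of an acyclic space is simply connected and acyclic, hence contractible. The theorem now follows from (5) and Proposition 6.1, by induction on $n$. ∎

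We need one standard fact about acyclic maps.

**Lemma 6.2.** *A map of spaces $f\colon S\to S'$ with acyclic fibres that is injective on $\pi_1$ at all base points is an equivalence.*

*Proof.* Let $F$ be a fibre. By the long exact sequence, $\pi_1F$ is a quotient of $\pi_2S'$, so it is abelian. Since $H_1F=0$, it is trivial. A simply connected acyclic space is contractible. ∎

**Proof of Theorem C, (a)⇔(c).** Assume (a). We saw that $W$ is saturated and that $N=N(C,W)\simeq D$. So all $\Gamma_\gamma(\sigma)$ are contractible, and $\gamma$ is universal by Theorem D. The Segal maps are equivalences, so (c) holds.

Assume (c). By Theorem D and (3), the map $N_n\to D_n$ is an equivalence for $n\le1$ and has acyclic fibres for $n\ge2$. The equivalences in degrees $0$ and $1$ identify this map with the $n$th Segal map. By Lemma 6.2 it is an equivalence. Hence $N\simeq D$. ∎

### Arbitrary weak equivalences

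For a general $W$, the base changes must be modified to remember $W$. Let $Y=D\langle|W|\rangle$. A point $\xi\in Y_n$ consists of a functor $\sigma\colon[n]\to D$ and lifts $w_0,\dots,w_n\in|W|$ of its vertices.

Put $E=[n]\times_DC$, with fibres $E^0,\dots,E^n$ over the objects of $[n]$. Put $W^i=W\times_{|W|}\{w_i\}$. These categories are weakly contractible by (F3), and there are natural functors $W^i\to E^i$. The join is right adjoint to the functor that sends an ∞-category over $[n]$ to its family of fibres. We can therefore define
$$C_\xi=E\times_{E^0\star\dots\star E^n}(W^0\star\dots\star W^n)\longrightarrow[n].$$
This is the base change of $\gamma$ along $\sigma$, with its $i$th fibre replaced by $W^i$.

**Theorem 6.3.** *For any relative category, $N(C,W)$ is Segal if and only if every $C_\xi\to[n]$ is a localization and every Segal map is injective on $\pi_1$ at all base points.*

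*Proof.* The ∞-category of sections of $C_\xi\to[n]$ is
$$\mathrm{Fun}_{/D}([n],C)\times_{\prod_iE^i}\prod_iW^i.$$
This is the fibre of $Z(n)\to Y_n$ over $\xi$. By (F3), its classifying space $A_\xi$ is the fibre of $N_n\to Y_n$ over $\xi$. Moreover, the restriction of $C_\xi$ to a face of $[n]$ is $C_{\xi'}$, where $\xi'$ is the corresponding face of $\xi$.

Apply Proposition 6.1 inductively to the functors $C_\xi\to[n]$ and their identity simplices. It shows that all these functors are localizations if and only if every $A_\xi$ is contractible for $n\le1$ and acyclic for $n\ge2$. When this holds, $N_n\to Y_n$ is identified with the $n$th Segal map. Both directions now follow from Lemmas 2.1 and 6.2. ∎

## 7. Examples and sharpness

**Example 7.1: Theorem A goes beyond the Dwyer–Kan calculi.** By Lemma 5.1, every cartesian fibration $p\colon E\to B$ with weakly contractible fibres gives a one-ended calculus on $(E,W_p)$. Take the projection $B\times J\to B$, where $B$ is nonempty and $J$ is the infinite zigzag
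$$\cdots\to\bullet\leftarrow\bullet\to\bullet\leftarrow\cdots$$
considered in [LM]. The zigzags needed to represent morphisms of the localization have unbounded length. Each Dwyer–Kan calculus bounds this length by three [DK, AC2], so none of them holds.

**Example 7.2: Theorem B goes beyond Theorem A.** Consider the poset
$$a_2\to a_1\leftarrow a_0\xrightarrow{\ f\ }b_0\leftarrow b_1\to b_2,$$
and let $W$ contain every arrow except $f$. Then $Z(1;-1)_{b_2}$ is connected, while $Z(1;-1)_{b_1}$ is not. By Step 2 of the proof of Theorem A, there is no one-ended calculus. The example is self-dual, so its opposite has none either.

However, the functor to $[1]$ that collapses $W$ is a composite of four functors, each collapsing one outer arrow. Each of these has a fully faithful adjoint. By Lemma 5.1 and Corollary 4.2, the classification diagram is a complete Segal space.

The same argument applies much more widely. Start with a model category $M$. Follow $M\to M[W^{-1}]$ by any finite sequence of reflective and coreflective localizations, in any order. If $W'$ is the class of maps inverted by the composite, then $N(M,W')$ is a complete Segal space. No model structure with weak equivalences $W'$ is required.

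**Example 7.3: Theorems C and D are sharp.** Let $n\ge2$ and let $K$ be a finite poset. Let $P$ be obtained from $K$ by adjoining a new least element $\bot$ and a new greatest element $\top$. Define a finite poset $E$ with a map $p\colon E\to[n]$ as follows. Level $0$ is $\{x\}$, level $n$ is $\{y\}$, and each level $0<i<n$ is a copy $\{i\}\times P$ of $P$. The relations between different levels are:

- $x<(1,a)$ if and only if $a\ne\bot$;
- $(i,a)<(i+1,b)$ if and only if $a\le b$;
- $(n-1,a)<y$ if and only if $a\ne\top$;
- every element of level $i$ is below every element of level $j$ when $j\ge i+2$.

This is a partial order, and $W_p$ is saturated.

The poset of sections over a nonempty subset $S\subseteq[n]$ is the product of the posets of sections over the maximal runs of consecutive integers in $S$. A run that omits $0$ has a least section, obtained by choosing $\bot$ at each inner level. A run that omits $n$ has a greatest section, obtained by choosing $\top$. So $\Gamma_p$ is contractible on every proper face.

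A section over all of $[n]$ is a chain $a_1\le\dots\le a_{n-1}$ in $K$. Hence
$$\Gamma_p(\mathrm{id}_{[n]})=|\mathrm{Fun}([n-2],K)|\simeq|K|.$$
Precomposition with a surjection does not change $\Gamma_p$, as shown in the proof of Proposition 6.1. So $\Gamma_p(\alpha)$ is $|K|$ for surjective $\alpha\colon[m]\to[n]$ and is contractible otherwise. The Segal maps of $N(E,W_p)$ are thus equivalences in degrees below $n$, while the $n$th has a fibre $|K|$.

*First choice.* Let $K$ be the face poset of a finite acyclic complex that is not contractible. One example is a triangulated Poincaré homology sphere with an open 3-simplex removed. By Theorem D, $p$ is a universal localization. Yet $\Gamma_p(\mathrm{id}_{[n]})$ is not contractible, and $N(E,W_p)$ is not Segal. So the hypothesis of the Key Lemma is not necessary for universality. Moreover, the $\pi_1$ condition in Theorem C(c) can be neither dropped nor restricted to a bounded range of degrees, even for finite posets.

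*Second choice.* Let $K=\emptyset$. Then every $N(E,W_p)_m$ is homotopy discrete, so the $\pi_1$ condition holds, but the Segal condition fails. So universality cannot be dropped from Theorem C(c) either.
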